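\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\be}{\mathbf{e}}

\title{Predicting elastic collisions is PSPACE-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let finitely many balls of equal mass and equal size move in empty $d$-dimensional space, where $d\geq2$ is fixed. We prove that it is PSPACE-hard to decide, from rational initial positions and velocities, whether a given ball will ever collide. Counting the collisions up to a given time is PSPACE-hard as well. Both problems can be solved in polynomial time when $d=1$.
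\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider $n$ balls of equal mass and equal size which move freely in $\R^d$ and collide elastically. There are no walls, obstacles or external forces. Let $K(n,d)$ be the largest possible number of collisions. One has $K(n,1)=n(n-1)/2$, and Burdzy and Duarte \cite{BD} discovered that $K(n,d)$ is of higher order for $d\geq2$. It is now known to be at least exponential \cite{BI,Qiu}.

A large number of collisions does not by itself make an evolution complicated. The known exponential examples follow explicit periodic patterns, so their course can be written down without tracing the collisions one by one. We will show that no such shortcut exists in general, unless $\mathrm P=\mathrm{PSPACE}$. Before they fly apart, identical discs can carry out any computation that uses polynomial space, even if it takes exponentially many steps.

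The input of each of the following problems is a list of rational initial positions and velocities, written in binary, of disjoint balls of unit diameter in $\R^d$. The number of balls is part of the input.

\medskip
\noindent\textsc{Collision}$(d)$. One ball is marked. Does it ever collide?

\smallskip
\noindent\textsc{Count}$(d)$. A rational $t>0$ is given. How many collisions occur in $[0,t]$?
\medskip

Our results do not depend on any convention about simultaneous collisions; see Remark \ref{re:reg}. The main result is the following.

\begin{theorem}\label{th:main}
For every $d\geq2$, the problem \textsc{Collision}$(d)$ is PSPACE-hard under polynomial time many-one reductions. Moreover, the answer to each instance produced by the reduction is unchanged if all positions and velocities are perturbed by at most $2^{-b}$, where $b$ is polynomial in the length of the input.
\end{theorem}

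The same construction applies to the number of collisions.

\begin{theorem}\label{th:count}
For every $d\geq2$, the problem \textsc{Count}$(d)$ is PSPACE-hard under polynomial time Turing reductions.
\end{theorem}

Together with the elementary Example \ref{ex:line}, the theorems decide in which dimensions the motion can be predicted efficiently.

\begin{corollary}
If $\mathrm P\ne\mathrm{PSPACE}$, then each of the two problems can be solved in polynomial time if and only if $d=1$.
\end{corollary}

We do not improve the bounds on $K(n,d)$, and we do not claim that the exact problems belong to PSPACE.

\medskip
Sinai's question whether the number of collisions is finite was answered by Vaserstein \cite{Vas}. Burago, Ferleger and Kononenko \cite{BFK} gave the first uniform bound. For fixed $d\geq2$ and $n\geq 3$ it is known that
\[
2^{\lfloor n/2\rfloor}\leq K(n,d)\leq n^{C_dn}.
\]
The upper bound is due to Burdzy \cite{Bur}. The lower bound is due to Burago and Ivanov \cite{BI} for $d\geq3$ and to Qiu \cite{Qiu} for $d=2$.

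Computation by colliding balls goes back to Fredkin and Toffoli \cite{FT}. Prediction in their model is PSPACE-complete (see \cite{DHHL}), but the model has fixed mirrors, which return the balls for reuse. Other hardness results use long range forces \cite{RT} or a specially designed billiard table \cite{MR}. In empty space nothing returns the balls. In fact, by a theorem of Serre \cite{Ser}, the sum of all velocity jumps is at most of order $n^2$ times the root mean square speed. An exponentially long computation must therefore consist almost entirely of exponentially weak collisions.

We borrow two ideas from the work on lower bounds. The first, from \cite{BI}, is that nearly perpendicular contacts, with velocities on widely separated scales, act on each other essentially in one direction. We need a quantitative form of this principle, Proposition \ref{pr:real}. The second is the frequency doubling motion in Lemma \ref{le:parts}(iii), which is the one used in \cite{Qiu}. Erasing intermediate results by computing them again is a device of Bennett \cite{Ben}. The new ingredients are a generator of arbitrary periodic sequences of impacts and a gate which stores data in the times of collisions.

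\section{Preliminaries}\label{prelim}

\subsection{General notation}
We write $x_+=\max(x,0)$, and $[\,\cdot\,]$ denotes the indicator of a statement. Piecewise linear functions are continuous and have finitely many breakpoints in each bounded set. If $F$ is such a function, then $F''$ is an atomic measure. If $s$ is not a breakpoint, $F_s$ denotes the affine function which agrees with $F$ near $s$.

The \emph{ramp} of an atom $m\delta_s$ is the affine function $t\mapsto m(t-s)$. Every affine function with positive slope is the ramp of exactly one atom, and we will often specify atoms in this way.

\subsection{Elastic collisions of balls}
All balls have diameter $1$ and mass $1$. Two colliding balls exchange the components of their velocities along the line of centers. An evolution is \emph{regular} in a time interval if no ball touches two others at once and the normal relative velocity is non-zero at every contact. Disjoint pairs may collide at the same time.

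\begin{remark}\label{re:reg}
The evolutions used for Theorem \ref{th:count} are regular up to the given time. In the positive instances of Theorem \ref{th:main}, the evolution is regular up to and including the first collision of the marked ball. In the negative instances, it is regular until the computation is over. After that we use only conservation of energy, so later simultaneous collisions may be resolved by any rule which conserves it.
\end{remark}

\begin{example}\label{ex:line}
Let $d=1$ and let $x_1<\dots<x_n$ be the centers. It is well known that the points $x_k(t)-k$ are the increasing rearrangement of the affine functions $x_k(0)-k+tx_k'(0)$. The $k$-th ball collides if and only if the $k$-th of these functions meets another one at a positive time. In a regular evolution, the collisions correspond to the crossings. So both problems are solved by inspecting all pairs of lines.
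\end{example}

\subsection{Quantified subset sum}\label{se:qss}
Travers \cite{Tra} proved that the following problem is PSPACE-complete. Given natural numbers $w_1,\dots,w_{N-1},c$ in binary and quantifiers $Q_i\in\{\exists,\forall\}$, decide whether
\begin{equation}\label{eq:qss}
Q_1x_1\in\{0,1\}\ \cdots\ Q_{N-1}x_{N-1}\in\{0,1\}:\quad \sum_{i=1}^{N-1}w_ix_i=c.
\end{equation}
We fix an instance with $N\geq2$. Put $w_0=1-c$, $w_N=0$, $Z_0=0$ and
\[
Z_i=w_0+w_1x_1+\dots+w_ix_i,\qquad 1\leq i\leq N.
\]
The equation in \eqref{eq:qss} becomes $Z_N=1$. We will use the constants
\begin{equation}\label{eq:const}
T=9^N,\qquad h=\frac1{100N},\qquad B=10^6NT\Big(1+\sum_{i=0}^N|w_i|\Big).
\end{equation}

\section{The main example}\label{mainex}

\subsection{Frames and their motions}
The discs will be placed near the vertices of a tree. The next two definitions describe an idealized evolution of the gaps between neighboring discs.

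\begin{definition}\label{de:frame}
A \emph{frame} is a finite tree with vertices in $\Z^2$ and edges of length one, with the following structure.
\begin{enumerate}[(i)]
\item Every vertex has degree at most three. Every maximal straight segment, called a \emph{rod}, has one or two edges. One rod is the \emph{root}. Of two rods which meet, the one nearer to the root is the \emph{parent} and the other is its \emph{child}.
\item Each right angle between an edge $e$ of a child and an edge $f$ of its parent has a rational \emph{coupling} $c_{fe}\geq0$. We put $c_{fe}=1/2$ if $e\ne f$ belong to one rod, and $c_{fe}=0$ in all remaining cases.
\item If two vertices at distance one are not joined by an edge, then they are joined by the other three sides of a unit square. At least one of the two corners of this path has positive coupling.
\end{enumerate}
\end{definition}

\begin{definition}\label{de:motion}
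A \emph{motion} of a frame is a family of piecewise linear functions $y_f\geq0$ on an open interval, one for each edge, with the following properties. At each zero $s$ of $y_f$ the slope jumps from $-m/2$ to $m/2$, for some $m>0$. We call $m\delta_s$ a \emph{pulse} of $f$ and let $\mu_f$ be the sum of these pulses. Edges with a common vertex have no common zero, and
\begin{equation}\label{eq:motion}
y_f''=\mu_f-\sum_e c_{fe}\mu_e .
\end{equation}
\end{definition}

Thus a child drives its parent but is not affected by it. Motions are instances of the generalized $A$-trajectories of \cite{BI}.

We will construct motions by prescribing their pulses. Let $\mu$ and $\varphi$ be locally finite non-negative atomic measures on $\R$ with discrete supports, that of $\mu$ being unbounded in both directions. We say that $\mu$ is \emph{balanced by} $\varphi$ if they have no common atom and the following holds. Whenever $\rho,\rho'$ are the ramps of consecutive atoms of $\mu$, the ramps $\sigma$ of the atoms of $\varphi$ between them add up to $(\rho+\rho')/2$. In this case define, between these two atoms,
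\begin{equation}\label{eq:bal}
y=\rho/2-\sum\sigma_+ .
\end{equation}
This function is concave. It equals $\rho/2$ near the first atom and $-\rho'/2$ near the second, so it is positive in between. We obtain a function $y\geq0$ whose pulses are the atoms of $\mu$ and which satisfies $y''=\mu-\varphi$.

\subsection{From frames to discs}
The following proposition is proved in the Appendix. We regard $\R^2$ as a coordinate plane of $\R^d$, with basis $\be_1,\be_2$.

\begin{proposition}\label{pr:real}
Consider a frame with at most $p$ vertices and a motion on $(-1,T+2)$ with at most $2^p$ pulses, where $1\le T\leq2^p$. Suppose that the couplings and the numbers $y_f(0)$, $y_f'(0+)$ are fractions with numerators and denominators bounded by $2^p$. From the frame and these numbers one can compute, in time polynomial in $p$,
\begin{itemize}
\item an integer $g\geq p$ depending only on $p$;
\item a number $0<\lambda<2^{-100p}$ with $\lambda^{1/4}$ rational;
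\item rational positions and velocities, at time $t_0=2^{-g}$, of disjoint discs indexed by the vertices.
\end{itemize}
The resulting system has the following properties, and keeps them if each initial position and velocity is moved in $\R^d$ by at most $\lambda^2$.
\begin{enumerate}[(i)]
\item Each center starts within $1/100$ of its vertex. The sum of the squared speeds is at most $\lambda^{3/2}$.
\item The evolution is regular in $[t_0,T+1]$, and only discs joined by an edge touch during this time. Between any two odd multiples of $2^{-g}$ in this interval, the number of collisions along each edge equals its number of pulses.
\item Suppose that an edge $f$ of the root leads in the direction $\be_1$ to a leaf $A$. Let $x_0,v_0$ be the computed initial position and velocity of the disc $A$. Its center $x_A$ satisfies
\[
\Big|x_A(t)-x_0-(t-t_0)v_0-\frac\lambda2\,\be_1\int_{t_0}^t(t-s)\,d\mu_f(s)\Big|\leq2^{-p}\lambda,
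\qquad t_0\leq t\leq T+1.
\]
\end{enumerate}
\end{proposition}

\subsection{Qualitative description of the evolution}
Our frame consists of a \emph{spine}, which is a chain of $2N$ rods with two edges each, and of $2N$ side branches. Each side branch is a \emph{generator}. For an exponentially long time, it delivers a prescribed periodic sequence of impacts to one rod of the spine and keeps that rod oscillating. Each rod of the spine is also driven, very weakly, by the preceding one. This displaces its collision times slightly, and the displacements carry the data.

The interval $[0,T]$ is divided repeatedly into nine equal parts. The part chosen at the $i$-th division determines $x_i$. The first $N$ rods of the spine form the sums $Z_1,\dots,Z_N$, so that in each of the smallest time intervals a certain collision is advanced in proportion to $Z_N$. The last $N$ rods test whether $Z_N=1$ and then eliminate the quantifiers. The only non-linear operation available to them is to register which of two collisions comes first.

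There is no dissipation, so a rod cannot simply forget a number it has stored. Each test is therefore made four times, with signs $+,-,-,+$. The result is read after the second test and is erased exactly by the other two.

The final result is a tiny displacement of the last disc of the spine. The marked disc flies past it and is hit if and only if \eqref{eq:qss} is true.

\section{Proof of the main theorem}\label{proof}

\subsection{Generators}\label{se:gen}
A \emph{pattern} of period $\tau$ and size $q$ is a positive $\tau$-periodic measure on $\R$ with $q$ atoms in each period. We list the atoms in increasing order as $m_j\delta_{s_j}$, $j\in\Z$, and denote their ramps by $\rho_j$. A pattern is \emph{almost uniform} if all masses $m_j$ and all spacings $s_{j+1}-s_j$ are within one percent of their respective means. For a pattern $\kappa$, let $\calR\kappa$ be the pattern with ramps $(\rho_j+\rho_{j+1})/2$. It has the same period and size.

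\begin{lemma}\label{le:parts}
Let $\kappa$ be a pattern of period $\tau$ and size $q$.
\begin{enumerate}[(i)]
\item (Relay.) The pattern $\kappa$ is balanced by $\calR\kappa$.
\item (Merger.) Let $q$ be even and $\kappa$ almost uniform. There are patterns $\mu_1,\mu_2,\kappa_1,\kappa_2$ of period $\tau$ and size $q/2$ such that $\kappa=\mu_1+\mu_2$, $\mu_1$ is balanced by $\mu_2/2+\kappa_1$, and $\mu_2$ is balanced by $\mu_1/2+\kappa_2$.
\item (Doubler.) Let $q=1$. There are patterns $\mu,\kappa'$ of period $2\tau$ and size $1$ such that $\kappa$ is balanced by $\mu/2+\kappa'$ and $\mu$ is balanced by $\kappa/2+\kappa'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The zero of $\rho_j+\rho_{j+1}$ lies in $(s_j,s_{j+1})$.

(ii) Let $\mu_1$ and $\mu_2$ consist of the atoms with odd and even indices, respectively. By almost uniformity, $(\rho_{j-1}-\rho_j+\rho_{j+1})/2$ has positive slope, and its zero differs from $s_j$ by less than a tenth of the mean spacing. Let $\kappa_1$ have these ramps for even $j$, and $\kappa_2$ for odd $j$. Adding $\rho_j/2$ gives $(\rho_{j-1}+\rho_{j+1})/2$, as required.

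(iii) If $\kappa=m\sum_j\delta_{s+j\tau}$, take
\[
\mu=2m\sum_j\delta_{s+\tau/2+2j\tau},\qquad \kappa'=m\sum_j\delta_{s-\tau/2+2j\tau}.
\]
Then $\mu/2+\kappa'$ has mass $m$ midway between consecutive atoms of $\kappa$. Between consecutive atoms of $\mu$, the measure $\kappa/2+\kappa'$ has the symmetrically placed masses $m/2,m,m/2$.
\end{proof}

\begin{lemma}\label{le:mix}
For every $q\geq2$ there is $k(q)$ such that $\calR^k\kappa$ is almost uniform for all $k\geq k(q)$ and all patterns $\kappa$ of size $q$.
\end{lemma}

\begin{proof}
We may assume that the period and the mean mass are $1$ and that $s_0=0$. Write $s_j=j/q+u_j$. The sequences $m_j$ and $u_j$ are $q$-periodic, with $m_j\leq q$ and $|u_j|\leq1$. Let $X$ be binomial with parameters $k$ and $1/2$. The $j$-th ramp of $\calR^k\kappa$ is $\EE\rho_{j+X}$. The corresponding atom has mass $\EE m_{j+X}$ and position
\[
\frac{j+k/2}q+\frac{\EE(m_{j+X}u_{j+X})+q^{-1}\EE\big((X-k/2)m_{j+X}\big)}{\EE m_{j+X}}.
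\]
For a $q$-th root of unity $\omega$ we have
\[
\EE\omega^X=\Big(\frac{1+\omega}2\Big)^k,\qquad
\EE\big((X-k/2)\omega^X\big)=\frac{k(\omega-1)}4\Big(\frac{1+\omega}2\Big)^{k-1}.
\]
Expand the periodic sequences in characters and let $k\to\infty$. The masses tend to $1$, the first expectation in the numerator tends to a limit independent of $j$, and the second tends to $0$. The convergence is uniform in $j$ and $\kappa$.
\end{proof}

Let $H=O(N)$ be an integer larger than $100$, $\log_2(T+4)$ and $k(2),k(4),\dots,k(2^{10})$. Given a pattern $\kappa$ of size $2^{10}$ and period at least $1$, we build its \emph{generator}, working from parents to children. All couplings in it are equal to $1$.

Start with a chain of at least $H$ rods with one edge each. The first has pulses $\kappa$, and the following ones have pulses $\calR\kappa,\calR^2\kappa,\dots$. The last must be driven by an almost uniform pattern. We supply this by attaching the middle vertex of a two-edge rod with pulses $\mu_1,\mu_2$ as in Lemma \ref{le:parts}(ii). At the two ends of this merger we start new chains for $\kappa_1$ and $\kappa_2$.

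After ten generations, $2^{10}$ patterns of size $1$ remain to be supplied. For each of them we use a chain in which relays alternate with $H$ doublers. A doubler is a two-edge rod with pulses $\kappa$ and $\mu$ as in Lemma \ref{le:parts}(iii). Its parent is attached at the outer end of the edge with pulses $\kappa$, and its child at the middle vertex.

The chain ends with a single edge, whose pattern has period larger than $T+3$. At most one atom $m\delta_s$ of this pattern lies in $(-1,T+2)$, so this edge needs no child. We take $y=m|t-s|/2$ for it, or $y=1$ if there is no such atom.

By Lemma \ref{le:parts}, this is a motion on $(-1,T+2)$, and its first edge has the pulses $\kappa$ there. Every edge has $O(T)$ pulses.

\subsection{A gate}
A rod of the spine has edges numbered $1$ and $2$. The preceding rod is attached at the outer end of edge $1$ with a small coupling $a$, and drives it with pulses $\nu$. The generator is attached at the middle vertex, with coupling $0$ to edge $1$ and coupling $1$ to edge $2$. The next rod is attached at the outer end of edge $2$, so we call $\nu$ the \emph{input} and $\mu_2$ the \emph{output}. For a discrete set $S\subset\R$, let
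\[
\pi_S=2\sum_{s\in S}(\delta_{s-h}+\delta_{s+h}).
\]
In the following lemma, $P''$ is the known periodic part of the input and $D$ contains the data. The point is that the pattern $\kappa$ does not depend on $D$.

\begin{lemma}\label{le:gate}
Let $S=\{s_j\}_{j\in\Z}$ satisfy $s_{j+1}-s_j\geq4h$ and $s_{j+J}=s_j+\tau$, where $J\leq171$ is odd. Let $0<\eta\leq h/4$ and $a=\eta/(10B)$. Let $\nu=P''+D''$ be a non-negative measure, where $P$ and $D$ are piecewise linear and have no breakpoints within $\eta$ of $S$. Suppose that $P''$ is $\tau$-periodic, with total variation at most $B/(2+2\tau)$ in a period. Finally, let $\Lambda_j$ be affine functions such that
\begin{equation}\label{eq:rec}
\Lambda_{j-1}+\Lambda_j=2D_{s_j},
\end{equation}
and such that the values at $s_j$ and the slopes of $\Lambda_{j-1}$ and $\Lambda_j$ are bounded by $B$ in absolute value.

Then there are measures $\mu_1,\mu_2$ and a pattern $\kappa$ of period $\tau$ and size $2^{10}$ with the following properties.
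\begin{enumerate}[(i)]
\item The pattern $\kappa$ depends only on $S$, $P''$ and $a$.
\item The measure $\mu_1$ is balanced by $\mu_2/2+a\nu$, and $\mu_2$ is balanced by $\mu_1/2+\kappa$. The atoms of $\mu_1$ lie within $\eta$ of $S$, one near each $s_j$, and none is an atom of $\kappa$.
\item We have $\mu_2=\pi_S+E''$, where $E$ is piecewise linear and
\begin{alignat}{2}
E(t)&=\big(2(t-s_j-h)+a\Lambda_j(t)\big)_+-2(t-s_j-h)_+&\quad&\text{on }[s_j,s_j+2h],\label{eq:E1}\\
E(t)&=a\Lambda_j(t)&&\text{on }[s_j+2h,s_{j+1}-2h].\label{eq:E2}
\end{alignat}
If $\Lambda_j=0$, then $E=0$ on $[s_j,s_{j+1}]$.
\item Let $y_1,y_2$ be given by \eqref{eq:bal}. Between the atoms of $\mu_1$ near $s_j$ and $s_{j+1}$, the functions $y_1+aD$ and $y_2$ depend only on $S$, $P''$, $a$ and $\Lambda_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find affine functions $U_j$ with
\[
U_j+U_{j+1}=P_{s_{j+1}}-P_{s_j},\qquad U_{j+J}(t+\tau)=U_j(t).
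\]
Since $J$ is odd, the recurrence gives $U_J=G-U_0$, where $G$ is a signed sum of the ramps of $P''$ in $(s_0,s_J)$. Periodicity amounts to $U_0(t)+U_0(t+\tau)=G(t+\tau)$, and this equation has a unique affine solution. If $M$ is the total variation of $P''$ in a period, then $|U_j'|\leq2M\le B$ and $|U_j(s_j)|\leq2\tau M\le B$.

Put
\begin{align*}
\ell_j&=t-s_j+aU_j+\tfrac a2(\Lambda_j-\Lambda_{j-1}),\\
\rho_j^-&=2(t-s_j+h)-a\Lambda_{j-1},\qquad \rho_j^+=2(t-s_j-h)+a\Lambda_j .
\end{align*}
As $aB=\eta/10$, these functions have positive slopes, and their zeros are within $\eta/2$ of $s_j$, $s_j-h$ and $s_j+h$, respectively. Let $\mu_1$ have the ramps $2\ell_j$ and let $\mu_2$ have the ramps $\rho_j^\pm$.

Write $F=P+D$. Between the zeros of $\ell_j$ and $\ell_{j+1}$, the ramps of $\mu_2/2+a\nu$ add up to
\[
\tfrac12(\rho_j^++\rho_{j+1}^-)+a(F_{s_{j+1}}-F_{s_j})
=2t-s_j-s_{j+1}+a(U_j+U_{j+1})+\tfrac a2(\Lambda_{j+1}-\Lambda_{j-1}).
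\]
Here we used \eqref{eq:rec}. The right side is $\ell_j+\ell_{j+1}$, so $\mu_1$ is balanced.

To balance $\mu_2$, the ramps of $\kappa$ between consecutive atoms of $\mu_2$ must add up, alternately, to
\[
\tfrac12(\rho_j^-+\rho_j^+)-\ell_j=t-s_j-aU_j
\qquad\text{and}\qquad
\tfrac12(\rho_j^++\rho_{j+1}^-)=2t-s_j-s_{j+1}.
\]
The functions $\Lambda_j$ have cancelled. We obtain the first sum from two atoms at $s_j\pm h/2$. Their masses are determined and lie between $0.4$ and $0.6$. We obtain the second from an atom of mass $2$ at $(s_j+s_{j+1})/2$. This gives $3J\leq2^{10}$ atoms in a period. To reach size $2^{10}$, replace one midpoint atom in each period by equal atoms placed symmetrically within $h/2$ of it. This proves (i) and (ii).

For (iii), define on $[s_j,s_{j+1}]$
\[
E=(\rho_j^+)_++(\rho_{j+1}^-)_+-2(t-s_j-h)_+-2(t-s_{j+1}+h)_+ .
\]
This function vanishes near both endpoints and has the stated properties.

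For (iv), note that between the zeros of $\ell_j$ and $\ell_{j+1}$,
\[
y_1=\ell_j-\tfrac12(\rho_j^+)_+-\tfrac12(\rho_{j+1}^-)_+-a(F-F_{s_j}),
\]
and that $\ell_j+aD_{s_j}=t-s_j+aU_j+a\Lambda_j$ by \eqref{eq:rec}. In the same interval $y_2$ is determined by $\rho_j^+$, $\rho_{j+1}^-$ and $\kappa$.
\end{proof}

We think of $\Lambda_j$ as the content of the gate during the interval $(s_j,s_{j+1})$.

\subsection{The computation}\label{se:comp}
For $-1\le i\leq N$ put $\tau_i=9^{N-i}$. The intervals $[k\tau_i,(k+1)\tau_i]$, $k\in\Z$, are the \emph{$i$-blocks}. For $i\geq1$, an $(i-1)$-block consists of nine $i$-blocks, numbered $0,\dots,8$. We set $x_i=k\bmod2$ on the $k$-th of them. Thus an $i$-block determines $x_1,\dots,x_i$.

\begin{definition}\label{de:carry}
Let $V(x_1,\dots,x_i)$ be integer valued. An output \emph{carries $V$ at level $i$}, with scale $\gamma>0$ and offset $r\in[5h,\tau_i-5h]$, if it has the form $\pi+E''$ and the following hold.
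\begin{enumerate}[(a)]
\item The measure $\pi\ge0$ is $\tau_{i-1}$-periodic, with mass at most $700$ in a period. Also, $\gamma\max(1,|V|)\leq h/4$.
\item Within $h/2$ of the ends of the $i$-blocks, $E=0$ and $\pi$ has no atoms.
\item On an $i$-block with left end $b$, the only atom of $\pi$ within $h/2$ of $b+r$ is at $b+r$, and
\[
E(t)=\big(2(t-b-r)+\gamma V\big)_+-2(t-b-r)_+\qquad\text{for }|t-b-r|\leq h/2.
\]
\end{enumerate}
\end{definition}

Condition (c) says that a pulse scheduled for time $b+r$ comes earlier by $\gamma V/2$.

\begin{lemma}\label{le:add}
There is a chain of $N$ gates, the first of which has no input, whose last output carries $Z_N$ at level $N$.
\end{lemma}

\begin{proof}
Take $\eta=h/4$ in all these gates, and put $\gamma_i=(2a)^i$. Let $S_i$ consist of the ends of the $(i-1)$-blocks and of the points at distance $4ih$ from an end of an $i$-block. This set has $19$ points in each period of length $\tau_{i-1}$.

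We show by induction that the $i$-th output is $\pi_{S_i}+E_i''$, where $E_i=0$ within $4ih$ of the ends of the $i$-blocks, and $E_i=\gamma_iZ_i$ at distance at least $(4i+2)h$ from them. For $i=0$ this holds with $S_0=\emptyset$ and $E_0=0$.

Let $\Psi$ be the $\tau_{i-1}$-periodic function which vanishes within $h$ of the ends of the $i$-blocks, equals $\gamma_{i-1}(Z_i-Z_{i-1})$ at distance at least $2h$ from them, and is linear in between. Split the input of the $i$-th gate by putting
\[
P''=\pi_{S_{i-1}}-\Psi'',\qquad D=E_{i-1}+\Psi .
\]
We apply Lemma \ref{le:gate} with $S=S_i$, $\tau=\tau_{i-2}$ and $J=171$. The functions $P$ and $D$ have no breakpoints within $h/2$ of $S_i$. The total variation of $P''$ in a period is at most $76+324h^{-1}\sum|w_k|$, which is within the required bound by \eqref{eq:const}.

Near the ends of the $(i-1)$-blocks we have $D=0$. Near the two points of $S_i$ in the interior of an $i$-block we have $D=\gamma_{i-1}Z_i$. Hence \eqref{eq:rec} is solved by taking $\Lambda_j=2\gamma_{i-1}Z_i$ between these two points and $\Lambda_j=0$ on all other intervals. Lemma \ref{le:gate}(iii) completes the induction.

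By \eqref{eq:E1}, the last output carries $Z_N$ with $\gamma=\gamma_N$ and $r=(4N+1)h$.
\end{proof}

\begin{lemma}\label{le:test}
Suppose that the input of a gate carries $V$ at level $i\geq1$. Let $\sigma_0,\sigma_1\in\{-1,1\}$ and $\theta_0,\theta_1\in\{1/2,3/2\}$. The gate can be set up, without knowledge of the values of $V$, so that its output carries
\[
V'(x_1,\dots,x_{i-1})=\sum_{x\in\{0,1\}}\sigma_x\,\big[V(x_1,\dots,x_{i-1},x)>\theta_x\big]
\]
at level $i-1$.
\end{lemma}

\begin{proof}
Let the input be $\pi+E''$, with scale $\gamma$ and offset $r$. We take $P''=\pi$, $D=E$, $\tau=\tau_{i-1}$ and $\eta=\gamma/8$.

Consider an $(i-1)$-block, and let $b_0,\dots,b_8$ be the left ends of its nine parts. For $k\ne4$ and $x=k\bmod2$, put $t_k=b_k+r-\gamma\theta_x/2$. Since $V$ is an integer, $t_k$ is at distance at least $\gamma/4$ from all breakpoints of $P$ and $D$. Writing $V_x=V(x_1,\dots,x_{i-1},x)$, we have
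\begin{equation}\label{eq:sample}
D_{t_k}(t)=[V_x>\theta_x]\,\big(2(t-b_k-r)+\gamma V_x\big).
\end{equation}
Near each $b_k$ we have $D=0$, and $P$ has no breakpoints there. Put $\chi_k=\sigma_x$ for $k=0,1,7,8$, and $\chi_k=-\sigma_x$ for $k=2,3,5,6$.

The set $S$ will contain the eight points $t_k$ and some of the points $b_k$, the same ones in every $(i-1)$-block. Let $s_c$ denote its last point before the midpoint of the block. We require that
\[
(-1)^{c-j}=\chi_k\qquad\text{whenever }s_j=t_k.
\]
Exactly one of $b_1,\dots,b_8$ lies between any two consecutive members of the list $t_0,\dots,t_3$, midpoint, $t_5,\dots,t_8$. So we can meet the requirement by including or omitting these points, working outward from the midpoint. We include $b_0$ if this is needed to make the number $J\leq17$ of points in a period odd. Consecutive points of $S$ are at least $4h$ apart.

For $s_j\in[b_0,b_0+\tau)$ define
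\[
\Lambda_j=2(-1)^{j-c}\sum_{k:\ t_k\leq s_j}\chi_kD_{t_k}.
\]
We have $b_0-b_2-b_6+b_8=0$ and $b_1-b_3-b_5+b_7=0$. By \eqref{eq:sample}, the sum over all eight values of $k$ is therefore zero. Thus $\Lambda_j$ vanishes after $t_8$ and until the point $t_0$ of the next block. It follows that \eqref{eq:rec} holds for all $j\in\Z$. The values and slopes to be bounded in Lemma \ref{le:gate} are at most $50T\le B$.

On the interval containing the midpoint,
\begin{equation}\label{eq:central}
\Lambda_c=2\sum_{x\in\{0,1\}}\sigma_x\,(D_{t_x}-D_{t_{x+2}})=8\tau_iV'.
\end{equation}
By Lemma \ref{le:gate}(iii), the output carries $V'$ with scale $\gamma'=8a\tau_i=\gamma\tau_i/(10B)$ and offset $r'=s_c+h-b_0$.
\end{proof}

We follow the gates of Lemma \ref{le:add} by $N$ gates of the second kind. In the first of them take $(\sigma_0,\sigma_1)=(1,-1)$ and $(\theta_0,\theta_1)=(1/2,3/2)$. Since $w_N=0$, its output carries $V^{(N-1)}=[Z_N=1]$. Put $\theta^{(N-1)}=1/2$. For $i=N-1,\dots,1$, let the next gate compute
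\[
V^{(i-1)}=\sum_{x\in\{0,1\}}\big[V^{(i)}(x_1,\dots,x_{i-1},x)>\theta^{(i)}\big].
\]
Put $\theta^{(i-1)}=1/2$ if $Q_i=\exists$, and $\theta^{(i-1)}=3/2$ if $Q_i=\forall$. By downward induction, $V^{(i)}>\theta^{(i)}$ if and only if \eqref{eq:qss} is true with its first $i$ quantifiers removed and $x_1,\dots,x_i$ fixed.

From now on $V=V^{(0)}$ and $\theta=\theta^{(0)}$, and $\pi,E,\gamma,r$ refer to the last output. We have shown that
\begin{equation}\label{eq:answer}
V>\theta\quad\Longleftrightarrow\quad\text{\eqref{eq:qss} is true}.
\end{equation}
The interval $[s_c,s_{c+1}]$ of the last gate contains the middle ninth of $[0,T]$. By \eqref{eq:E2} and \eqref{eq:central},
\begin{equation}\label{eq:plateau}
E(t)=\gamma V\ \text{ and $\pi$ has no atoms,}\qquad\text{for }|t-T/2|\leq1 .
\end{equation}

\subsection{Placing the frame in the plane}\label{se:draw}
We attach to each gate the generator of its pattern $\kappa$, and take the last gate as the root. We will now draw this tree in $\Z^2$.

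The gates form a staircase with steps of length two. For $k=1,\dots,N$, gate $2k-1$ runs from $(2k,2k-2)$ to $(2k,2k)$, and gate $2k$ runs from $(2k,2k)$ to $(2k+2,2k)$. We describe the generator of gate $2k$. That of gate $2k-1$ is its image under $(x,y)\mapsto(y,x-2)$.

Let $W=3^{10}H$. The initial chain of relays starts at $(2k+1,2k)$. It takes unit steps alternately down and right until it has made a step to the right at height $-5Wk$. It then takes steps alternately down and left, $2W$ of them to the left, and ends with a step down.

All mergers are horizontal. From the two ends of a merger hang two staircases with unit steps, one going down and left and the other going down and right. Each begins and ends with a step down. The staircases of the $j$-th generation, $1\leq j\leq10$, have $3^{10-j}H$ horizontal steps. For $j\leq9$ they end at the middle of the next merger. In the tenth generation we prolong each horizontal step by one more edge in its direction of travel, which turns it into a doubler.

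We check that there are no unwanted contacts. The part hanging from a staircase of generation $j$ lies no higher than its end and within horizontal distance $3^{10-j}H/2$ of it. Hence the two branches of a merger stay on opposite sides of the vertical line through its middle. Everything from the first merger on lies within horizontal and vertical distance $W$ of it.

It follows that the generator of gate $2k$ lies in $\{x+y\leq4k+1,\ x-y\geq2\}$, apart from its vertex of attachment. Down to height $-5Wk$ it satisfies $x+y\in\{4k,4k+1\}$. The rest lies between the heights $-5Wk$ and $-5Wk-4W$. So these generators are at distance more than one from each other. They are also at distance more than one from the generators of the odd gates, which lie in $\{x-y\leq0\}$ apart from their vertices of attachment.

The only pairs of vertices at distance one which are not edges are the following.
\begin{itemize}
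\item There is one pair at each merger and each doubler, and one where the initial chain changes direction.
\item At gate $2k$ there is the pair $(2k+2,2k)$, $(2k+2,2k-1)$.
\item At gate $2k$ there is also the pair $(2k,2k-1)$, $(2k+1,2k-1)$.
\item There are the images of these pairs at the odd gates, where present.
\end{itemize}
Each pair is joined by three sides of a unit square. In the first two cases a corner has coupling $1$. In the third, the corner between the two gates has coupling $a>0$. So we have a frame, with $O(N^3)$ vertices. By Section \ref{se:gen} and Lemma \ref{le:gate}(ii), the measures constructed above define a motion of it on $(-1,T+2)$, with $O(T)$ pulses on each edge.

We also need the data of Proposition \ref{pr:real} to be computable in polynomial time. The couplings, scales, offsets, sets $S$ and measures $P''$ are given by the explicit formulas above. They have polynomially many bits and do not involve the values of the functions $V^{(i)}$. By Lemma \ref{le:gate}(i) and its proof, the same is true of the patterns $\kappa$. Inside a generator, each pattern is obtained from the preceding one by a fixed linear operation on ramps, and there are polynomially many steps. This gives $y_f(0)$ and $y_f'(0+)$ for the generators.

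In each gate $D$ vanishes near time $0$, and $\Lambda_j=0$ whenever $0\in[s_j,s_{j+1}]$. By Lemma \ref{le:gate}(iv), the initial values for the gates can also be computed without evaluating \eqref{eq:qss}.

Thus Proposition \ref{pr:real} applies with $p$ polynomial in the length of the instance. We increase $p$ so that $2^{-p}\leq\gamma/16$.

\subsection{The marked disc}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take the discs given by Proposition \ref{pr:real}, and let $A=(2N+2,2N)$ be the free end of the last gate. By conservation of energy, their speeds never exceed $\lambda^{3/4}$ as long as no other disc hits them. Let $z$ be the affine function
\[
z(t)=x_0+(t-t_0)v_0+\frac\lambda2\,\be_1\int_{t_0}^{T/2}(t-s)\,d\pi(s).
\]
The integral has at most $34$ terms, so $z$ can be computed in polynomial time. We add a marked disc whose center, until it collides, is
\[
x_*(t)=z(t)+\Big(1+\frac{\lambda\gamma\theta}2\Big)\be_1+\lambda^{1/4}(t-T/2)\,\be_2 .
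\]
The instance of \textsc{Collision}$(d)$ is the state of this system at time $t_0$. In what follows, all initial positions and velocities may be perturbed by $\lambda^2$. We compare the free motion of the marked disc with the evolution of the other discs in its absence.

The function $E$ vanishes near $t_0$. By \eqref{eq:plateau} and Proposition \ref{pr:real}(iii), for $|t-T/2|\leq1/4$,
\begin{equation}\label{eq:rel}
\Big|x_*(t)-x_A(t)-\Big(1+\frac{\lambda\gamma(\theta-V)}2\Big)\be_1-\lambda^{1/4}(t-T/2)\,\be_2\Big|\leq\frac{\lambda\gamma}8 .
\end{equation}

We first show that the marked disc can touch only $A$, and only in this time window. The velocity of $x_*-x_A$ always differs from $\lambda^{1/4}\be_2$ by at most $3\lambda^{3/4}$. For $s=|t-T/2|\geq1/4$, this and \eqref{eq:rel} give
\[
|x_*(t)-x_A(t)|^2\geq1-2\lambda-6\lambda^{3/4}s+\tfrac14\lambda^{1/2}s^2>1 .
\]
Every vertex other than $A$ is at distance at least $\sqrt2$ from the ray $\{A+\be_1+u\be_2:u\geq0\}$. Until time $T+(p+3)\lambda^{-1/4}$, the marked center stays within $1/10$ of this ray, and the other centers stay within $1/10$ of their vertices. At that time the marked center is more than $1$ above all the others, and from then on it rises faster than any of them.

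Recall that $|V-\theta|\geq1/2$. If $V<\theta$, then \eqref{eq:rel} shows that the first coordinate of $x_*-x_A$ exceeds $1$ throughout the window. So the marked disc never collides.

If $V>\theta$, then \eqref{eq:rel} gives $|x_*(T/2)-x_A(T/2)|<1$. So the two discs meet in the window before time $T/2$. By \eqref{eq:plateau} and Proposition \ref{pr:real}(ii), the disc $A$ would otherwise touch no disc in the window and would move with constant velocity. Hence the meeting is a regular collision.

In view of \eqref{eq:answer}, the marked disc collides if and only if \eqref{eq:qss} is true. Since $\log(1/\lambda)$ is polynomial in the length of the instance, both assertions of the theorem follow.
\end{proof}

\section{Counting collisions}\label{count}

\begin{proof}[Proof of Theorem \ref{th:count}]
We use the frame of Section \ref{se:draw} without the marked disc. Choose odd multiples $t'$ and $t''$ of $2^{-g}$ within $\gamma/8$ of $r-h/2$ and $r-\gamma\theta/2$, respectively. The only pulse of the last gate which can fall between them is the one at time $r-\gamma V/2$. So the last gate has exactly $[V>\theta]$ pulses in $(t',t'')$.

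Deleting the last gate leaves two frames, namely its generator and the rest of the spine with the other generators. A child is not affected by its parent, so our motion restricts to a motion of each of them. Apply Proposition \ref{pr:real}, with the same $p$, to the full frame and to these two frames. For each of the three systems, two calls to \textsc{Count}$(d)$ give the number of collisions in $(t',t'')$, and this is the number of pulses. The first of these numbers minus the other two is $[V>\theta]$. By \eqref{eq:answer}, this decides \eqref{eq:qss}.
\end{proof}

\section{Appendix}\label{app}

Errors must be controlled over exponentially many collisions, so we cannot afford to lose a constant factor at each of them. We avoid this because a collision acts isometrically on its own rod.

\begin{proof}[Proof of Proposition \ref{pr:real}]
Call a quantity \emph{moderate} if it is bounded by $2^{\Pi(p)}$ for a universal polynomial $\Pi$. We will choose a small $\eps$ and then a much smaller $\lambda$. Both are powers of $1/16$ with exponents given by sufficiently large polynomials in $p$. The moderate bounds below do not depend on these choices.

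\begin{step}
Between pulses, $y_f$ agrees with an affine function $\ell_f$, which we identify with its vector of coefficients in $\R^2$. A pulse of $e$ has ramp $-2\ell_e$. By \eqref{eq:motion}, it acts by the linear map
\begin{equation}\label{eq:lin}
\ell_e\mapsto-\ell_e,\qquad \ell_f\mapsto\ell_f+2c_{fe}\ell_e\quad(f\ne e).
\end{equation}
The maps of disjoint edges commute. For a rod $G$, put
\[
\|\ell\|_G=|\ell_e|\ \text{ if }G=\{e\},\qquad
\|\ell\|_G^2=|\ell_e|^2+\ell_e\cdot\ell_f+|\ell_f|^2\ \text{ if }G=\{e,f\}.
\]
A pulse in $G$ preserves this norm. A pulse in a child $G'$ changes it by at most $2^{p+3}\|\ell\|_{G'}$, and other pulses do not change it. Hence
\begin{equation}\label{eq:sup}
\sup_{t\geq0}\|\ell\|_G\leq\|\ell(0+)\|_G+2^{2p+3}\max_{G'}\,\sup_{t\geq0}\|\ell\|_{G'},
\end{equation}
where $G'$ runs over the children of $G$. There are at most $p$ generations, so all coefficients are moderate.

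The maps \eqref{eq:lin} have integer entries within a rod. By induction from the leaves, the coefficients for $G$ become integers when multiplied by the product of the denominators of all initial values and couplings in the subtree of $G$. Therefore all pulse times in $[0,T+2)$ are fractions whose denominators have a moderate bound $M$.

Choose $g\geq p$ with $2^g>2M^2$. The odd multiples of $2^{-g}$ divide time into \emph{cells}. No endpoint of a cell is a pulse time, and a cell contains at most one pulse time. There is no pulse in $(0,t_0]$. The minimum of $y_f$ over a cell is attained at an endpoint or at the pulse time, so it is a fraction with moderate denominator.

Hence there is $\beta>0$, with $1/\beta$ moderate, such that in each cell every edge is of one of two types. A \emph{quiet} edge has $y_f\geq\beta$ throughout the cell. An \emph{active} edge has $y_f=u|t-s|$, where $u\geq\beta$ and $s$ is at least $\beta$ from the endpoints. The active edges of a cell are pairwise disjoint.
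\end{step}

\begin{step}
We now place the discs. Keep the direction of one edge of the root fixed, namely the edge in (iii) if there is one. Open each right angle with coupling $c$ to $\pi/2+\alpha$, where $\tan(\alpha/2)=\eps c$. At a vertex of degree three this bends the straight angle by the sum of the two increments. Since the frame is a tree, these rules determine a unit vector along every edge, and these vectors are rational.

Let $\lambda_f=\lambda\eps^{-k}$ if $f$ lies $k$ generations from the root. Give the edge $f$ the length $1+\lambda_fy_f(t_0)$. Give its endpoints a relative velocity along the edge, so that the length has derivative $\lambda_fy_f'(t_0)$. One disc is placed at its vertex, at rest.

Property (i) holds once $\eps$ and then $\lambda$ are small enough. All speeds then remain at most $\lambda^{3/4}$, so no center moves by more than $(T+2)\lambda^{3/4}$ before time $T+2$. Discs whose vertices are at distance at least $\sqrt2$ cannot touch.

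Consider a pair as in Definition \ref{de:frame}(iii), with corners opened by $\alpha$ and $\alpha'$. Projecting on the middle side of the square, we see that the distance between the unperturbed initial centers is at least
\[
1+\sin\alpha+\sin\alpha'\geq1+2^{-p}\eps .
\]
For small $\lambda$ these discs do not touch either.
\end{step}

\begin{step}
Write the actual length of $f$ as $1+\lambda_f\wt y_f(t)$, and let $\wt\ell_f$ be the tangent line of $\wt y_f$ at the current time. Between collisions,
\[
0\leq\wt y_f''\leq4\lambda^{3/2}/\lambda_f\leq4\lambda^{1/2}.
\]
A collision along $e$ with normal relative speed $u$ changes the derivative of the length of an adjacent edge $f$ by $u\cos\phi$, where $\phi$ is the current angle between the edges. So it acts on $\wt\ell$ by \eqref{eq:lin}, with $c_{fe}$ replaced by
\[
\wt c_{fe}=-\frac{\lambda_e}{2\lambda_f}\cos\phi .
\]
We have $\sin\alpha=2\eps c/(1+\eps^2c^2)$, and the angles vary by $O(T\lambda^{3/4})$. There are three cases. If $e$ is in a child of the rod of $f$, then $\lambda_e/\lambda_f=1/\eps$. If $e$ is in its parent, the ratio is $\eps$. If $e$ and $f$ are in one rod, the ratio is $1$ and $\phi$ is close to $\pi$. In each case $|\wt c_{fe}-c_{fe}|$ is at most a moderate multiple of $\eps^2+\lambda^{3/4}/\eps$. We may therefore assume that $|\wt c_{fe}-c_{fe}|\leq\eps$ and $\wt y_f''\le\eps$.

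We claim that there is a moderate $K$ such that $|\wt\ell_f-\ell_f|\leq K\eps$ at the endpoints of all cells up to the first endpoint beyond $T+1$. We also claim that in each of these cells there is exactly one collision along each active edge and no other contact. At time $t_0$ the error is at most $\eps$, even after a perturbation of size $\lambda^2$.

Suppose that the bound holds at the start of a cell. Follow the evolution up to the first contact along a quiet edge or the second contact along an active edge, should either occur. Until then no active edge is disturbed by another collision. Its function $\wt y_f$ therefore reaches zero within a moderate multiple of $\eps$ of the predicted time, with nearly the predicted slope, and increases afterwards. Consequently every $\wt y_f$ stays within a moderate multiple of $\eps$ of $y_f$. For small $\eps$ the quiet edges have $\wt y_f\geq\beta/2$. So neither of the two events occurs, and the collisions in the cell are as claimed.

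Across this cell, the error $\xi=\wt\ell-\ell$ is transformed by the maps \eqref{eq:lin} of the active edges, up to an additive term of size at most $K_1\eps$. Here $K_1$ is moderate and does not depend on $K$, as long as $K\eps\leq1$. The number of cells is moderate. Arguing as for \eqref{eq:sup}, we obtain
\[
\sup\|\xi\|_G\leq K_2\eps+2^{2p+3}\max_{G'}\,\sup\|\xi\|_{G'},
\]
where the suprema are over the endpoints reached so far, and $K_2$ is moderate and independent of $K$. Induction over the generations gives a moderate bound for $|\xi|/\eps$. We take this bound as $K$, and then choose $\eps$. This proves the claim, and with it (ii).

Finally, the disc $A$ in (iii) collides only along $f$, and $\lambda_f=\lambda$. Each of these collisions adds to its subsequent position the vector $-\lambda\wt\ell_f(t)\,\be$, where $\wt\ell_f$ is taken just before the collision and $\be=\be_1+O(T\lambda^{3/4})$ is the direction of $f$. The function $-2\wt\ell_f$ is within a moderate multiple of $\eps$ of the ramp of the corresponding pulse. Summing over at most $2^p$ pulses, we find that the left side in (iii) is at most a moderate multiple of $\eps\lambda$. This is at most $2^{-p}\lambda$ for small $\eps$.\qedhere
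\end{step}
\end{proof}

\end{document}
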